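\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,fullpage}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\git}{/\!\!/}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Fano hosts for GIT quotients and fixed loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

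\begin{document}
\maketitle

\begin{abstract}
Bondal asked whether the derived category of every smooth projective variety embeds into that of a smooth Fano variety. We answer this affirmatively for all smooth GIT quotients of Fano manifolds by products of general linear, symplectic and special orthogonal groups, with no condition on the polarization. The same holds for the associated Deligne--Mumford stacks, for the components of the fixed locus of a torus acting on a Fano manifold, and for quotients of these components. The hosts are fiber bundles over flag varieties which approximate the classifying stack in coherent cohomology.
\end{abstract}

\tableofcontents

\section{Introduction}
An embedding of derived categories lets one study a variety inside another one with very different geometry. A smooth complex projective variety $X$ is a \emph{Fano visitor} if there is a fully faithful exact functor $\Db(X)\to\Db(Z)$ for some smooth Fano variety $Z$, which is then called a \emph{Fano host}. We use the same words for smooth proper Deligne--Mumford stacks $X$, but the host will always be a smooth projective variety. Bondal's question, see \cite{BBF,KKLL}, is whether every smooth projective variety is a Fano visitor.

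Positive answers are known for complete intersections in projective space \cite{KKLL}, for curves \cite{Nar,FK}, for varieties of lines on cubic hypersurfaces \cite{BFR}, and for certain degeneracy loci \cite{BBF,Tufo}. Kiem and Lee \cite{KL} treat further classes, including various quotients by finite groups, by allowing the host to be an orbifold. We answer the question for the varieties that a group action on an arbitrary Fano manifold produces, namely quotients and fixed loci.

Call a group \emph{classical} if it is a finite product of groups $\mathrm{GL}_m$, $\mathrm{Sp}_m$ and $\mathrm{SO}_m$. Tori are classical. Let $Y$ be a smooth Fano variety with an action of a classical group $G$. For each $k\geq1$ we construct a flag variety $B_k$ with a principal $G$-bundle $\mathcal P_k$, and we consider the smooth projective variety $Z_k$ and the morphism
\begin{equation}\label{eq:q}
q_k\colon Z_k=\mathcal P_k\times^G Y\longrightarrow[Y/G].
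\end{equation}
Write $\langle E\rangle$ for the smallest thick triangulated subcategory containing an object $E$. All our results come from the following statement.

\begin{alphatheorem}\label{thm:host}
Let $Y$ be a smooth Fano variety with an action of a classical group $G$, and let $E\in\Db([Y/G])$. For all sufficiently large $k$,
\begin{enumerate}
\item[(i)] the variety $Z_k$ is Fano;
\item[(ii)] the functor $q_k^*\colon\langle E\rangle\to\Db(Z_k)$ is fully faithful.
\end{enumerate}
\end{alphatheorem}

Replacing a quotient stack by a finite-dimensional Borel construction is the method of Totaro \cite{Tot} and Edidin--Graham \cite{EG} for Chow groups. The usual approximations have too many global sections to compute coherent cohomology, see Example~\ref{ex:one-sided}. We remove these sections by placing the standard representation in the middle of a flag, with $k$ extra dimensions on either side. Increasing $k$ also makes the anticanonical bundle of the base more positive, which gives (i).

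\paragraph{Quotients}
For an ample $G$-linearized line bundle $L$ on $Y$, let $Y^{\mathrm{ss}}$ be the semistable locus, assumed nonempty, and let $Y\git_LG$ be the GIT quotient.

\begin{alphatheorem}\label{thm:quotients}
Let $Y$ be a smooth Fano variety with an action of a classical group $G$, and let $L$ be any ample $G$-linearized line bundle.
\begin{enumerate}
\item[(i)] The category $\Perf(Y\git_LG)$ embeds fully faithfully into the derived category of a smooth Fano variety. In particular, if $Y\git_LG$ is smooth then it is a Fano visitor.
\item[(ii)] If every semistable point has finite stabilizer, then the stack $[Y^{\mathrm{ss}}/G]$ is a Fano visitor.
\end{enumerate}
\end{alphatheorem}

Part (i) allows strictly semistable points and arbitrary stabilizers, so it also applies to quotients of classical groups such as $\mathrm{PGL}_m$. The closest earlier results are the window theorems of Halpern-Leistner \cite{HL} and Ballard--Favero--Katzarkov \cite{BFK}. They embed the derived category of the semistable locus into that of the Artin stack $[Y/G]$, and we use this step. Under hypotheses on the walls they also embed one GIT quotient into another, but the quotient for the anticanonical linearization may be singular. Theorem~\ref{thm:host} avoids both the walls and that quotient.

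The varieties in Theorem~\ref{thm:quotients} need not have nef anticanonical bundle, and need not be of Hodge--Tate type. For instance, Example~\ref{ex:bundles} gives all projective bundles $\PP(\bigoplus_i\OO(a_i))$ over a smooth cubic threefold or fourfold.

\paragraph{Fixed loci}
The fixed components of a torus action on a Fano manifold are smooth, but they need not be Fano. Nor does the ambient variety have to be a host for them, see Example~\ref{ex:line}. They do have a host, and so do their quotients.

\begin{alphatheorem}\label{thm:fixed}
Let a torus $T$ act on a smooth Fano variety $Y$, and let $F$ be a connected component of $Y^T$. Then $F$ is a Fano visitor. If moreover a classical group $G$ acts on $Y$ and commutes with $T$, then both conclusions of Theorem~\ref{thm:quotients} hold with $F$ in place of $Y$, for every ample $G$-linearized line bundle on $F$.
\end{alphatheorem}

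\paragraph{What remains open}
We do not settle Bondal's question for arbitrary smooth projective varieties. The construction also does not cover all reductive groups, as explained in Remark~\ref{rem:groups}.

\section{Equivariant derived categories}

\paragraph{Classical groups}
We work over $\CC$. As $\mathrm{SO}_2\cong\mathrm{GL}_1$, we assume $m\geq3$ for orthogonal factors. An irreducible representation of $\mathrm{GL}_m$, $\mathrm{Sp}_m$ or $\mathrm{SO}_m$ has a highest weight $(\lambda_1,\ldots,\lambda_n)\in\mathbb Z^n$ in the standard coordinates, where $n$ is the rank. Its \emph{size} is $\max_i|\lambda_i|$. In the symplectic and orthogonal cases the size equals $\lambda_1$.

An irreducible representation of a classical group is an external tensor product of such representations, and its size is the largest size of a factor. Size is unchanged by dualizing, and only the trivial representation has size zero.

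The sum of the standard representations of the factors is faithful, and the group is reductive. Hence every finite-dimensional representation is a direct summand of a finite direct sum of tensor products of these standard representations and their duals.

\paragraph{Generators}
An object $E$ is a \emph{classical generator} of a triangulated category if $\langle E\rangle$ is the whole category. The category $\Perf(X)$ has one if $X$ is a projective scheme \cite[Theorems 2.1.2 and 3.1.1]{BVdB}. The same holds if $X$ is a separated Deligne--Mumford stack of finite type over $\CC$, by \cite[Theorem A]{HR} together with \cite[Theorem 2.1.2]{BVdB}. For smooth $X$ we have $\Perf(X)=\Db(X)$.

\begin{lemma}\label{lem:generator}
Let $\Phi$ be an exact functor such that $\Hom(E,E[i])\to\Hom(\Phi E,\Phi E[i])$ is bijective for all $i\in\mathbb Z$. Then $\Phi$ is fully faithful on $\langle E\rangle$.
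\end{lemma}

\begin{proof}
Fix one argument of $\Hom$. The objects in the other argument for which $\Phi$ is bijective in all degrees form a thick subcategory, by the five lemma. Apply this first to the second argument and then to the first.
\end{proof}

\paragraph{Windows}
Suppose that $\Gm$ acts on a smooth projective variety $Y$, with fixed components $F_1,\ldots,F_s$. By \cite{BB}, the attracting sets
\[
S_i=\{y\in Y\mid \textstyle\lim_{t\to0}t\cdot y\in F_i\}
\]
are smooth and locally closed, and the limit maps $S_i\to F_i$ are affine space bundles. Ordering the components by the weight of an ample linearized line bundle, we can arrange that $U_i=S_1\cup\cdots\cup S_i$ is open in $Y$ for each $i$. Then $S_i$ is closed in $U_i$.

We need the following two cases of \cite[Theorem 2.10]{HL}. In both of them the complement of $U$ has a Kempf--Ness stratification in the sense of that paper. In the second case the strata are the $S_j$ with $j>i$, and their one-parameter subgroup is central.

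\begin{theorem}[Halpern-Leistner]\label{thm:windows}
Let a connected reductive group $\Gamma$ act on a smooth projective variety $Y$. Let $U\subseteq Y$ be either
\begin{enumerate}
\item[(i)] the semistable locus of an ample $\Gamma$-linearized line bundle, or
\item[(ii)] one of the open sets $U_i$ associated with a central one-parameter subgroup of $\Gamma$.
\end{enumerate}
Then there is a full triangulated subcategory of $\Db([Y/\Gamma])$ which restriction maps equivalently onto $\Db([U/\Gamma])$. In particular, there is a fully faithful exact functor $\Db([U/\Gamma])\to\Db([Y/\Gamma])$.
\end{theorem}

\paragraph{Standing assumptions}
The following notation is in force for the rest of the paper.

\begin{assumption}\label{ass:standing}
The group $G$ is classical, and $Y$ is a smooth connected projective $G$-variety with $\omega_Y^{-1}$ ample. The canonical bundle carries its natural linearization.
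\end{assumption}

\section{Approximating the classifying stack}

\paragraph{The construction}
First let $G$ be one of $\mathrm{GL}_m$, $\mathrm{Sp}_m$, $\mathrm{SO}_m$, with standard representation $V_0$ of dimension $m$. Put
\[
W=\CC^k\oplus V_0\oplus(\CC^k)^\vee .
\]
In the last two cases, extend the form on $V_0$ by the hyperbolic form of the same type on the two outer summands. Let $H$ be $\mathrm{GL}(W)$, $\mathrm{Sp}(W)$ or $\mathrm{SO}(W)$ accordingly, and let $P\subset H$ be the parabolic subgroup stabilizing the flag $\CC^k\subset\CC^k\oplus V_0$. The action on the middle subquotient is a homomorphism $P\to G$. We define
\[
B_k=H/P,\qquad \mathcal P_k=H\times^PG .
\]
The bundle $\mathcal P_k$ is Zariski locally trivial, because $H\to H/P$ is.

On $B_k$ there are tautological subbundles $\mathcal S_1\subset\mathcal S_2\subset W\otimes\OO$ of ranks $k$ and $k+m$. We set
\[
\mathcal M=\mathcal S_2/\mathcal S_1,\qquad
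\mathcal Q_i=(W\otimes\OO)/\mathcal S_i,\qquad
\OO(1)=\det\mathcal S_1^\vee\otimes\det\mathcal S_2^\vee .
\]
The line bundle $\OO(1)$ is very ample. In the symplectic and orthogonal cases $\mathcal S_2=\mathcal S_1^\perp$.

For a general classical group, $B_k$ and $\mathcal P_k$ are the products of these objects over the factors, and $\OO(1)$ is the external tensor product. For a representation $V$ of $G$, or a complex of representations, we write $\underline V=\mathcal P_k\times^GV$. The standard representation of a factor gives the corresponding bundle $\mathcal M$.

\paragraph{Cohomology}
In a range that grows with $k$, the variety $B_k$ has the same coherent cohomology as $\mathrm BG$.

\begin{proposition}\label{prop:acyclic}
Let $V$ be a finite-dimensional representation of $G$ whose irreducible summands have size at most $k$. Then the natural map
\[
V^G\longrightarrow\RG(B_k,\underline V)
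\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We may assume that $V$ is irreducible. For the trivial representation the claim is $\RG(B_k,\OO)=\CC$. So let $V$ be nontrivial; we must show that $\underline V$ has no cohomology. By the K\"unneth formula we may assume that $G$ has a single factor.

The Levi subgroup of $P$ is $\mathrm{GL}_k\times G\times\mathrm{GL}_k$ in the linear case, and $\mathrm{GL}_k\times G$ otherwise. The unipotent radical and the factors $\mathrm{GL}_k$ act trivially on $V$. If $\lambda$ is the highest weight of $V^\vee$, then $\underline V$ is the irreducible homogeneous bundle attached to the weight
\[
\mu=(0^k,\lambda,0^k),\qquad\text{respectively}\qquad\mu=(0^k,\lambda).
\]
By Bott's theorem \cite{Bott}, it has no cohomology if $\mu+\rho$ is orthogonal to a root of $H$, where $\rho$ is half the sum of the positive roots. So it suffices to find two equal coordinates in $\mu+\rho$. In all three cases, consecutive coordinates of $\rho$ decrease by one.

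If $\lambda_1>0$, then $1\leq\lambda_1\leq k$, and the coordinates in positions $k+1-\lambda_1$ and $k+1$ agree. This covers the symplectic and orthogonal cases. Otherwise $G=\mathrm{GL}_m$ and $-k\leq\lambda_m\leq-1$. Then the coordinates in positions $k+m$ and $k+m-\lambda_m$ agree.
\end{proof}

The next example shows why the extra dimensions are needed on both sides.

\begin{example}\label{ex:one-sided}
The usual approximation of $\mathrm B\Gm$ is $\PP^k$, on which the character of weight $w$ gives $\OO(w)$, up to sign. This bundle is acyclic for $-k\leq w<0$, but it has sections for every $w>0$. So pullback to $\PP^k$ is not fully faithful on any pair of distinct characters, however large $k$ is.
\end{example}

\paragraph{Positivity}
The negativity of $\underline V$ is bounded independently of $k$, whereas the positivity of $\omega_{B_k}^{-1}$ grows with $k$.

\begin{lemma}\label{lem:gg}
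For every finite-dimensional representation $V$ of $G$ there is an integer $c\geq0$ such that $\underline V\otimes\OO(c)$ is globally generated on $B_k$ for all $k$.
\end{lemma}

\begin{proof}
Consider one factor of $G$. The bundle $\mathcal M$ is a quotient of $\mathcal S_2$, and $\mathcal M^\vee$ is a quotient of $\mathcal Q_1^\vee$. Both $\mathcal S_2$ and $\mathcal Q_1$ have rank $k+m$, and $\det\mathcal Q_1\cong\det\mathcal S_1^\vee$. Therefore
\[
\mathcal S_2\otimes\det\mathcal S_2^\vee\cong\textstyle\bigwedge^{k+m-1}\mathcal S_2^\vee,
\qquad
\mathcal Q_1^\vee\otimes\det\mathcal S_1^\vee\cong\textstyle\bigwedge^{k+m-1}\mathcal Q_1 .
\]
These bundles are globally generated, as are $\det\mathcal S_1^\vee$ and $\det\mathcal S_2^\vee$. It follows that $\mathcal M\otimes\OO(1)$ and $\mathcal M^\vee\otimes\OO(1)$ are globally generated.

Now write $V$ as a direct summand of a finite sum of tensor products of standard representations and their duals. Any $c$ bounding the number of tensor factors has the required property.
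\end{proof}

\begin{lemma}\label{lem:index}
Let $h=c_1(\OO(1))$. The class $-K_{B_k}-th$ is ample for every rational number $t\leq k/2$.
\end{lemma}

\begin{proof}
It suffices to treat one factor. Put $h_i=c_1(\mathcal S_i^\vee)$, so that $h=h_1+h_2$.

For $\mathrm{GL}_m$, the tangent bundle has a filtration with quotients $\mathcal S_1^\vee\otimes\mathcal M$, $\mathcal M^\vee\otimes\mathcal Q_2$ and $\mathcal S_1^\vee\otimes\mathcal Q_2$. Since $c_1(\mathcal M)=h_1-h_2$ and $c_1(\mathcal Q_2)=h_2$, we get $-K_{B_k}=(k+m)h$.

For $\mathrm{Sp}_m$ and $\mathrm{SO}_m$ we have $h_1=h_2$. The quotients are now $\mathcal S_1^\vee\otimes\mathcal M$ together with $\operatorname{Sym}^2\mathcal S_1^\vee$, respectively $\bigwedge^2\mathcal S_1^\vee$. This gives $-K_{B_k}=\frac{k+m+1}2h$, respectively $-K_{B_k}=\frac{k+m-1}2h$.

In each case the coefficient of $h$ exceeds $k/2$.
\end{proof}

\section{The Fano host}
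Since $\mathcal P_k$ is Zariski locally trivial, $Z_k=\mathcal P_k\times^GY$ is a smooth variety, and it is a locally trivial bundle over $B_k$ with fiber $Y$. It fits into a cartesian square
\begin{equation}\label{eq:square}
\begin{tikzcd}
Z_k\arrow{r}{q_k}\arrow[swap]{d}{\pi}&{[Y/G]}\arrow{d}\\
B_k\arrow{r}&\mathrm BG
\end{tikzcd}
\end{equation}
in which the lower map classifies $\mathcal P_k$. The horizontal maps are smooth, because $\mathcal P_k$ is a smooth variety.

\begin{proof}[Proof of Theorem~\ref{thm:host}]
For (i), choose $a>0$ such that $\omega_Y^{-a}$ is very ample, and let $R=\mathrm H^0(Y,\omega_Y^{-a})$. Let $c$ be the integer given by Lemma~\ref{lem:gg} for $R$. Neither $a$ nor $c$ depends on $k$.

The embedding of $Y$ by $R$ is equivariant. It therefore induces a closed embedding of $Z_k$ into the bundle of one-dimensional quotients of $\underline R\otimes\OO(c)$. Under this embedding the tautological line bundle restricts to
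\[
N=\omega_{Z_k/B_k}^{-a}\otimes\pi^*\OO(c).
\]
As $\underline R\otimes\OO(c)$ is globally generated, we obtain a closed embedding $Z_k\hookrightarrow B_k\times\PP^r$ over $B_k$, for some $r$, such that $N$ is the pullback of $\OO_{\PP^r}(1)$. In particular $Z_k$ is projective. We have
\[
-aK_{Z_k}=c_1(N)+a\,\pi^*\Bigl(-K_{B_k}-\frac ca\,h\Bigr).
\]
If $k\geq2c/a$, the class in parentheses is ample by Lemma~\ref{lem:index}. Then $-aK_{Z_k}$ is the restriction of an ample class on $B_k\times\PP^r$, so $Z_k$ is Fano.

For (ii), note that $E$ is perfect, because $Y$ is smooth. Let
\[
C=\RG(Y,E^\vee\otimes E)\in\Db(\mathrm BG).
\]
Since $Y$ is projective, $C$ has finite-dimensional total cohomology. Since $G$ is reductive, $C$ is the direct sum of its shifted cohomology representations $\Ext_Y^i(E,E)[-i]$. Let $k$ be at least the size of every irreducible summand of these representations.

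Flat base change in \eqref{eq:square} gives $\mathbf R\pi_*q_k^*(E^\vee\otimes E)\cong\underline C$. Under this isomorphism, the map
\[
q_k^*\colon\RHom_{[Y/G]}(E,E)\longrightarrow\RHom_{Z_k}(q_k^*E,q_k^*E)
\]
becomes the pullback map $\RG(\mathrm BG,C)=C^G\to\RG(B_k,\underline C)$. This is a quasi-isomorphism by Proposition~\ref{prop:acyclic}. Lemma~\ref{lem:generator} completes the proof.
\end{proof}

\begin{remark}
The proof is effective: it suffices that $k\geq2c/a$ and that $k$ bounds the sizes occurring in $\Ext^\bullet_Y(E,E)$. The host $Z_k$ is birational to $B_k\times Y$, so it is rational whenever $Y$ is. Taking direct sums of objects shows that any finite number of the categories in Theorem~\ref{thm:quotients} have a common host $Z_k$.
\end{remark}

\begin{remark}\label{rem:groups}
The construction uses that $G$ is a direct factor of a Levi subgroup in simple or general linear groups of arbitrarily large rank. This excludes the exceptional groups, as well as faithful actions of groups such as $\mathrm{SL}_m$ for $m\geq3$. For a disconnected group, Proposition~\ref{prop:acyclic} has no analogue on any Fano base. Indeed, Fano manifolds are simply connected, so every representation of the component group gives a trivial vector bundle.
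\end{remark}

\section{Quotients and fixed loci}

\subsection{Quotients}
We prove Theorem~\ref{thm:quotients} in a form which also applies to fixed loci.

\begin{proposition}\label{prop:transfer}
Let a connected reductive group $\Gamma$ act on a smooth projective variety $F$. Suppose that there is a fully faithful exact functor
\[
\Db([F/\Gamma])\longrightarrow\Db([Y/G])
\]
for some $Y$ and $G$ as in Assumption~\ref{ass:standing}. Let $L$ be an ample $\Gamma$-linearized line bundle on $F$. Then $\Perf(F\git_L\Gamma)$ embeds fully faithfully into $\Db(Z_k)$ for $k\gg0$. If all semistable points have finite stabilizers, then so does $\Db([F^{\mathrm{ss}}/\Gamma])$.
\end{proposition}

\begin{proof}
Put $\mathcal X=[F^{\mathrm{ss}}/\Gamma]$ and $X=F\git_L\Gamma$, and let $\phi\colon\mathcal X\to X$ be the natural map. Locally on $X$, the functor $\phi_*$ takes $\Gamma$-invariants of modules over the coordinate ring of an affine variety. Hence it is exact and $\phi_*\OO_{\mathcal X}=\OO_X$. By the projection formula, $\mathbf L\phi^*$ is fully faithful on perfect complexes.

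Together with Theorem~\ref{thm:windows}(i) and the hypothesis, this gives a chain of fully faithful exact functors
\[
\Perf(X)\longrightarrow\Db(\mathcal X)\longrightarrow\Db([F/\Gamma])\longrightarrow\Db([Y/G]).
\]
As $X$ is projective, $\Perf(X)$ has a classical generator. If $E$ is its image in $\Db([Y/G])$, then the image of $\Perf(X)$ lies in $\langle E\rangle$. Composing with $q_k^*$ and applying Theorem~\ref{thm:host} proves the first claim.

If the stabilizers on $F^{\mathrm{ss}}$ are finite, then every semistable point is stable, and $\mathcal X$ is a smooth proper Deligne--Mumford stack. So $\Db(\mathcal X)$ has a classical generator, and the same argument applies starting from the second term of the chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotients}]
Apply Proposition~\ref{prop:transfer} with $F=Y$, $\Gamma=G$ and the identity functor. The variety $Z_k$ is Fano for $k\gg0$ by Theorem~\ref{thm:host}(i).
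\end{proof}

\begin{example}\label{ex:bundles}
Let $Y_0$ be a Fano manifold with a line bundle $A$ such that both $\omega_{Y_0}^{-1}\otimes A$ and $\omega_{Y_0}^{-1}\otimes A^{-1}$ are ample. Then $Y_1=\PP(\OO\oplus A)$ is Fano. The group $\Gm$ scales its fibers, and acts on $\omega_{Y_1}^{-1}$ with weights $1$ and $-1$ along the two fixed sections.

Let $\Gm$ act on $\PP^r$ with arbitrary weights $a_0,\ldots,a_r$. On the Fano variety $Y=Y_1\times\PP^r$, take $L=\omega_{Y_1}^{-b}\boxtimes\OO(1)$ with $b>\max_i|a_i|$. By the Hilbert--Mumford criterion, a point is semistable exactly when its first coordinate lies on neither section. The complement of the sections is the $\Gm$-torsor of $A$, so up to the sign of the weights
\[
Y\git_L\Gm\cong\PP_{Y_0}(A^{a_0}\oplus\cdots\oplus A^{a_r}).
\]
All these projective bundles are therefore Fano visitors. This applies to $A=\OO(1)$ on a smooth cubic threefold or fourfold.
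\end{example}

\begin{example}
Let $V$ be a representation of $G$ with $\CC[V]^G=\CC$, and let $\theta$ be a character. The ring of semi-invariants of weights $n\theta$, $n\geq0$, is finitely generated. So there is an integer $b$ such that every semi-invariant of weight $n\theta$ with $n>0$ has degree less than $bn$.

Homogenization identifies this ring with the ring of invariant sections of the powers of $\OO(b)$, twisted by $\theta$, on the projective space $Y=\PP(V\oplus\CC)$ compactifying $V$. For $n>0$ these sections all vanish at infinity, so the two semistable loci coincide. Hence Theorem~\ref{thm:quotients} applies to all projective linear quotients $V\git_\theta G$ and to their stacks. These include the projective toric orbifolds, and the moduli spaces of semistable representations of acyclic quivers \cite{King} for every stability parameter.
\end{example}

\subsection{Fixed loci}
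Let $\Gm$ act on $Y$, commuting with $G$, and put $G'=G\times\Gm$. This is again a classical group. Since $G$ is connected, it preserves every component of $Y^{\Gm}$ and its attracting set. The following lemma is part of the structure theory of \cite{HL,BFK}. We include the argument for the case we need.

\begin{lemma}\label{lem:fixed}
For every component $F$ of $Y^{\Gm}$ there is a fully faithful exact functor $\Db([F/G])\to\Db([Y/G'])$.
\end{lemma}

\begin{proof}
Let $p\colon S\to F$ be the attracting set of $F$. Let $U$ be the corresponding open set $U_i$, so that $j\colon S\to U$ is a closed embedding. By Theorem~\ref{thm:windows}(ii) it suffices to show that
\[
j_*p^*\colon\Db([F/G])\longrightarrow\Db([U/G'])
\]
is fully faithful, where objects on $F$ are given the trivial $\Gm$-action.

The group $\Gm$ acts with positive weights on the normal bundle of $F$ in $S$. It acts with negative weights on $\mathcal N|_F$, where $\mathcal N$ is the normal bundle of $S$ in $U$. Thus $p_*\OO_S$ has nonpositive weights, and its weight zero part is $\OO_F$. As $p$ is affine, for $A,A'\in\Db([F/G])$ we get
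\[
\RHom_{[S/G']}(p^*A,p^*A')\cong\RHom_{[F/G']}(A,A'\otimes p_*\OO_S)\cong\RHom_{[F/G]}(A,A').
\]
So $p^*$ is fully faithful.

Since $j$ is a regular embedding, the cone of the counit $\mathbf Lj^*j_*p^*A\to p^*A$ is a finite iterated extension of shifts of the objects $p^*A\otimes\bigwedge^l\mathcal N^\vee$ with $l\geq1$. For these objects we have
\begin{equation}\label{eq:normal}
\RHom_{[S/G']}\bigl(p^*A\otimes\textstyle\bigwedge^l\mathcal N^\vee,p^*A'\bigr)
\cong\RHom_{[F/G']}\bigl(A,A'\otimes p_*\textstyle\bigwedge^l\mathcal N\bigr).
\end{equation}
The sheaf $p_*\bigwedge^l\mathcal N$ is a finitely generated graded module over the nonpositively graded algebra $p_*\OO_S$. If it is nonzero, it has a largest weight, and this weight survives in its restriction $\bigwedge^l\mathcal N|_F$. For $l\geq1$ all its weights are therefore negative. As $A$ and $A'$ have weight zero, \eqref{eq:normal} vanishes.

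By adjunction, $j_*$ is fully faithful on the image of $p^*$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Choose a one-parameter subgroup $\Gm\to T$ with $Y^{\Gm}=Y^T$; a general one has this property. Lemma~\ref{lem:fixed} verifies the hypothesis of Proposition~\ref{prop:transfer} for the action of $G$ on $F$ and the action of the classical group $G\times\Gm$ on $Y$. This proves the second assertion. The first assertion is the case where $G$ is trivial.
\end{proof}

The last example shows that the host has to be different from $Y$ in general.

\begin{example}\label{ex:line}
A line in $\PP^2$ is a fixed component of a $\Gm$-action. By Riemann--Roch, $\chi(A,A')-\chi(A',A)$ is divisible by $3$ for all $A,A'\in\Db(\PP^2)$. On $\PP^1$ this expression equals $2$ for the pair $(\OO,\OO(1))$. So $\Db(\PP^1)$ does not embed into $\Db(\PP^2)$.
\end{example}

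\end{document}
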